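\documentclass[reqno,12pt,centertags]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\AC}{\mathrm{AC}_{\loc}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Spectral transition for sparse $H^{-1}$ potentials]{A short proof of the spectral transition for sparse $H^{-1}$ potentials}
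\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Luki\'c, Sukhtaiev, and Wang on half-line Schr\"odinger operators with decaying sparse $H^{-1}$ potentials: the positive spectrum is purely absolutely continuous if the coupling constants are square summable, and purely singular continuous otherwise. Both cases follow from one recursion for the moments of the Pr\"ufer amplitude. The passage to the spectral measure uses only Parseval's identity for a wave packet placed between two bumps.
\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}

The spectral type of a half-line Schr\"odinger operator $-\frac{d^2}{dx^2}+V$ can often be determined completely when $V$ consists of widely separated bumps. It is natural to let the bumps be distributions of class $H^{-1}$, so as to include point interactions. Operators with such potentials are defined by the regularization of Savchuk, Shkalikov \cite{SaSh}. We use it in the form $V=\sigma'+\tau$ due to Hryniv, Mykytyuk \cite{HM}; the corresponding Sturm--Liouville theory is developed by Eckhardt, Gesztesy, Nichols, Teschl \cite{EGNT}.

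\begin{hypothesis}\label{hyp}
Let $V=\sigma'+\tau$ on $\bbR_+=(0,\infty)$, with real-valued $\sigma\in L^2_\loc([0,\infty))$ and $\tau\in L^1_\loc([0,\infty))$. Write $u^{[1]}:=u'-\sigma u$, let $\mathfrak D$ be the set of $u$ with $u,u^{[1]}\in\AC([0,\infty))$, and put
\[
\ell u:=-(u^{[1]})'-\sigma u^{[1]}+(\tau-\sigma^2)u,\qquad u\in\mathfrak D.
\]
\end{hypothesis}

For $\alpha\in[0,\pi)$, the operator $H^\alpha$ acts as $\ell$ on
\[
\dom(H^\alpha):=\{u\in\mathfrak D:\ u,\ell u\in L^2(\bbR_+),\ u(0)\cos\alpha+u^{[1]}(0)\sin\alpha=0\}.
\]
For the potentials below it is self-adjoint, and $\mu^\alpha$ denotes its spectral measure (see Section~\ref{sec2}). Our subject is the following theorem of Luki\'c, Sukhtaiev, Wang \cite[Theorem~1.12]{LSW}.

\begin{theorem}\label{main}
Let
\[
V(x)=\sum_{n=1}^\infty d_nW_n(x-x_n),
\]
where the $W_n\in H^{-1}(\bbR)$ are real, are supported in $[-\Delta,\Delta]$, and converge in $H^{-1}(\bbR)$ to some $W\ne0$; the $d_n$ are real and tend to $0$; and the $x_n$ increase, with $x_1>\Delta$ and $x_n/x_{n+1}\to0$. Then, for every $\alpha\in[0,\pi)$, one has $\spec_\ess(H^\alpha)=[0,\infty)$, and the following hold.

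(a) If $\sum d_n^2<\infty$, then $\mu^\alpha$ and Lebesgue measure are mutually absolutely continuous on $(0,\infty)$. Moreover, $\spec_{\mathrm{ac}}(H^\alpha)=[0,\infty)$, $\spec_{\mathrm{sc}}(H^\alpha)=\emptyset$, and $\spec_{\mathrm{pp}}(H^\alpha)\subset(-\infty,0]$.

(b) If $\sum d_n^2=\infty$, then $\mu^\alpha$ is purely singular continuous on $(0,\infty)$.
\end{theorem}

This transition goes back to Pearson \cite{Pe}, for sufficiently fast growing $x_n$. Kiselev, Last, Simon \cite{KLS} proved it under the condition $x_n/x_{n+1}\to0$ for a fixed bounded profile; see also Remling \cite{Re} and the survey by Denisov, Kiselev \cite{DK}. Discrete analogs are treated by Simon \cite[Section~12.5]{Si} and, in the language of lacunary $\mathrm{SU}(1,1)$ products, by Rup\v{c}i\'c \cite{Ru} and Denisov \cite{De}. The last paper proves $L^p$ bounds for all finite $p$ in the square summable case.

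The proofs in \cite{KLS,LSW} begin with bounds on two energy derivatives of the Pr\"ufer angle and then separate. Part (a) combines a fourth moment bound for the Pr\"ufer amplitude $R$ with a criterion of Last, Simon \cite{LS} based on Carmona's formula. Part (b) requires an expansion of $\log R$, variance estimates for its oscillating terms, passage to an almost everywhere divergent subsequence, and a second criterion from \cite{LS}. For distributional potentials, \cite{LSW} must first extend both criteria, and then follows the contributions of $\sigma$ and $\tau$ separately through the expansion.

We replace these steps by two facts, each of which serves both cases. Let $R_n(k)$ be the Pr\"ufer amplitude at energy $k^2$ after the $n$th bump, and let $J\subset(0,\infty)$ be a compact interval. The first fact (Proposition~\ref{moments}) is that for every real $p$,
\begin{equation}\label{idea}
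\int_JR_n^p\,dk=\int_J\Big(1+\frac{p(p+2)}4|b_n|^2\Big)R_{n-1}^p\,dk+\text{error},
\end{equation}
where $|b_n(k)|$ is of order $|d_n|$. If $\sum d_n^2<\infty$, all moments stay bounded. If $\sum d_n^2=\infty$, the moment with $p=-1$ tends to zero, because $p(p+2)$ is then negative. The second fact (Proposition~\ref{packet}) is that $R_n^{-2}$ controls, from above and below, the spectral measure averaged at scale $1/x_{n+1}$. The exponents $p=-4$ and $p=2$ then give (a), and $p=-1$ gives (b). No second derivatives, variance estimates, Weyl functions, or criteria for spectral type are needed, so the argument is also simpler for bounded bumps.

Several ideas are borrowed. Estimating a moment recursively by integrating by parts in $k$ is the method of \cite{KLS} for $p=4$. Detecting singularity through the square root of a density is Kakutani's idea \cite{Ka}, which was applied to Riesz products by Kilmer, Saeki \cite{KS} and Bourgain \cite{Bo}. Bounds on the spectral measure of short intervals in terms of transfer matrices appear, for general potentials, in Germinet, Kiselev, Tcheremchantsev \cite{GKT}. We exclude positive eigenvalues as Simon, Stolz \cite{SiSt} do, and negative essential spectrum by Glazman's decomposition method \cite{Gl}. Apart from textbook analysis and operator theory, the only result used without proof is Proposition~\ref{SL}.

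\section{Schr\"odinger operators with distributional potentials}\label{sec2}

Hypothesis~\ref{hyp} is in force throughout this section.

\subsection{Self-adjointness and form bounds}
Fix $\alpha$, and let $\phi_E$ solve $\ell\phi_E=E\phi_E$ with $\phi_E(0)=-\sin\alpha$, $\phi_E^{[1]}(0)=\cos\alpha$. Both $\phi_E(x)$ and $\phi_E^{[1]}(x)$ are entire in $E$ and real for real $E$. For an open interval $I\subset\bbR_+$, let $L_I$ be the operator in $L^2(I)$ given by $\ell$ on those $u\in\mathfrak D$ which have compact support in $I$ and satisfy $\ell u\in L^2(I)$. We quote the following basic facts from \cite[Sections~3--9]{EGNT}, with $p=r=1$, $s=-\sigma$, $q=\tau-\sigma^2$ in the notation used there.

\begin{proposition}\label{SL}
(i) $L_I$ is densely defined and symmetric, with equal deficiency indices at most $2$. If $I$ is bounded, its self-adjoint extensions have compact resolvent.

(ii) If $\phi_E\notin L^2(\bbR_+)$ for some $E$, then $H^\alpha$ is self-adjoint. In this case there is a locally finite Borel measure $\mu^\alpha$ on $\bbR$ such that the map
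\[
(\cF f)(E):=\int_0^\infty f(x)\phi_E(x)\,dx,
\]
defined for compactly supported $f\in L^2(\bbR_+)$, extends to a unitary operator from $L^2(\bbR_+)$ onto $L^2(\bbR,\mu^\alpha)$ which carries $H^\alpha$ to multiplication by $E$.
\end{proposition}

\begin{remark}\label{gauge}
Any other decomposition of $V$ has the form $(\sigma+\vartheta,\tau-\vartheta')$ with $\vartheta\in\AC([0,\infty))$. This change replaces $u^{[1]}$ by $u^{[1]}-\vartheta u$ and preserves $\mathfrak D$ and $\ell$, so it only relabels the boundary conditions (cf.\ \cite{LSW}). Since Theorem~\ref{main} concerns all $\alpha$, we are free to choose the decomposition.
\end{remark}

\begin{lemma}\label{negative}
If $H^\alpha$ is self-adjoint and $\int_x^{x+1}(\sigma^2+|\tau|)\,dt\to0$ as $x\to\infty$, then $\spec_\ess(H^\alpha)\subset[0,\infty)$.
\end{lemma}

\begin{proof}
On an interval $I$ of length one, $\|u\|_{L^\infty(I)}\le C\|u\|_{H^1(I)}$, and therefore
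\[
\int_I\big(2|\sigma uu'|+|\tau||u|^2\big)\,dx\le C\big(\|\sigma\|_{L^2(I)}+\|\tau\|_{L^1(I)}\big)\|u\|_{H^1(I)}^2.
\]
Let $\eta\in(0,1)$. If $y$ is large and $u\in\dom(L_{(y,\infty)})$, integration by parts and summation over unit intervals give
\[
\langle u,\ell u\rangle=\int_y^\infty\big(|u'|^2-2\sigma\Re(\ol uu')+\tau|u|^2\big)\,dx\ge\|u'\|^2-\eta\|u\|_{H^1}^2\ge-\eta\|u\|^2.
\]
Thus the direct sum of a self-adjoint extension of $L_{(0,y)}$ and the Friedrichs extension of $L_{(y,\infty)}$ has no essential spectrum below $-\eta$. This sum and $H^\alpha$ both extend $L_{(0,y)}\oplus L_{(y,\infty)}$, so their resolvents differ by an operator of finite rank. Hence $\spec_\ess(H^\alpha)\subset[-\eta,\infty)$ for every $\eta\in(0,1)$.
\end{proof}

\subsection{Pr\"ufer variables}
For $k>0$ we combine the Pr\"ufer amplitude and angle into
\[
Z(x,k):=e^{-ikx}\big(\phi_{k^2}^{[1]}(x)+ik\phi_{k^2}(x)\big).
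\]
This function never vanishes and is smooth in $k$. The solution is recovered as
\begin{equation}\label{phiZ}
\phi_{k^2}(x)=k^{-1}\Im\big(e^{ikx}Z(x,k)\big).
\end{equation}
From $\phi'=\phi^{[1]}+\sigma\phi$ and $(\phi^{[1]})'=-\sigma\phi^{[1]}+(\tau-\sigma^2-k^2)\phi$, where $\phi=\phi_{k^2}$, we obtain
\begin{equation}\label{ode}
\partial_xZ=qZ-(\sigma+q)e^{-2ikx}\ol Z,\qquad q:=\frac{\tau-\sigma^2}{2ik}.
\end{equation}

\section{Sparse potentials. Proof of the spectral transition}

From now on $V$ is as in Theorem~\ref{main}, and $J\subset(0,\infty)$ is a compact interval of positive length. Positive constants $c,C$, and those implicit in $\cO(\cdot)$, may depend on $V$, $\alpha$, $J$, and the exponent $p$ below, but not on $n$ or $k\in J$.

\subsection{Decomposition into bumps}
Enlarge $\Delta$ slightly, keeping $\Delta<x_1$, and choose a real $\chi\in C_c^\infty((-\Delta,\Delta))$ which equals $1$ near the original interval. The functions $U_n:=(1-\partial_x^2)^{-1}W_n$ are real and bounded in $H^1(\bbR)$, and
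\[
W_n=\chi W_n=S_n'+T_n,\qquad S_n:=-\chi U_n',\quad T_n:=\chi U_n+\chi'U_n'.
\]
Here $S_n,T_n$ are supported in $(-\Delta,\Delta)$ and bounded in $L^2$. By Remark~\ref{gauge} we may take
\[
\sigma(x)=\sum_nd_nS_n(x-x_n),\qquad\tau(x)=\sum_nd_nT_n(x-x_n).
\]
Write $\widehat f(\xi)=\int f(y)e^{-i\xi y}\,dy$. The functions $\widehat W_n(\xi)=\langle W_n,\chi e^{-i\xi\,\cdot}\rangle$ converge locally uniformly to $\widehat W$, which is entire and not identically zero.

Fix $n_0$ such that $x_{n+1}-x_n>2\Delta$ for $n\ge n_0$. For these $n$, the coefficients $\sigma,\tau$ vanish on the gap $G_n:=(x_n+\Delta,x_{n+1}-\Delta)$. By \eqref{ode}, $Z(\cdot,k)$ has a constant value $Z_n(k)$ on $G_n$, and we set $R_n:=|Z_n|$. The next lemma contains all that we need to know about a bump.

\begin{lemma}\label{bump}
For $n>n_0$ there are smooth functions $a_n,b_n$ of $k>0$ with $|a_n|^2-|b_n|^2=1$ and
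\begin{equation}\label{step}
Z_n=(a_n+b_n\zeta_n)Z_{n-1},\qquad\zeta_n:=e^{-2ikx_n}\,\ol{Z_{n-1}}/Z_{n-1}.
\end{equation}
Uniformly on $J$,
\begin{equation}\label{ab}
|a_n-1|+|b_n|+|\partial_ka_n|+|\partial_kb_n|\le C|d_n|,\qquad b_n(k)=\frac{id_n}{2k}\widehat W_n(2k)+\cO(d_n^2).
\end{equation}
\end{lemma}

\begin{proof}
Put $v(y)=e^{ikx_n}Z(x_n+y,k)$ for $|y|\le\Delta$. By \eqref{ode}, the vector $(v,\ol v)^\top$ solves the linear system with coefficient matrix
\[
Q_n=\begin{pmatrix}q_n&-(d_nS_n+q_n)e^{-2iky}\\-(d_nS_n-q_n)e^{2iky}&-q_n\end{pmatrix},\qquad q_n=\frac{d_nT_n-d_n^2S_n^2}{2ik}.
\]
Let $Y_n(k)$ be the transfer matrix of this system from $-\Delta$ to $\Delta$. For $k>0$, the matrix $Q_n$ has trace zero and lies in the real algebra of matrices $\left(\begin{smallmatrix}a&b\\\ol b&\ol a\end{smallmatrix}\right)$. So $Y_n$ lies in the same algebra and has determinant one. Denoting its first row by $(a_n,b_n)$ gives $|a_n|^2-|b_n|^2=1$ and \eqref{step}.

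The matrix $Q_n$ is analytic in $k\in\bbC\setminus\{0\}$, and $\int\|Q_n\|\,dy\le C|d_n|$ on a fixed complex neighborhood of $J$. On that neighborhood, the Picard series shows that $Y_n$ is analytic and
\[
Y_n=I+\int_{-\Delta}^{\Delta}Q_n\,dy+\cO(d_n^2)=I+\cO(|d_n|).
\]
Cauchy's estimate now gives the first part of \eqref{ab}. The second part is the upper right entry of this expansion, since $\widehat T_n(2k)+2ik\widehat S_n(2k)=\widehat W_n(2k)$.
\end{proof}

Since $|\zeta_n|=1$ and $|a_n|-|b_n|=(|a_n|+|b_n|)^{-1}$, the lemma implies
\begin{equation}\label{ratio}
C^{-1}\le|a_n+b_n\zeta_n|\le C\qquad\text{on }J.
\end{equation}

\begin{corollary}\label{noeig}
$H^\alpha$ is self-adjoint and has no positive eigenvalues.
\end{corollary}

\begin{proof}
Fix $k>0$. By \eqref{ratio}, $R_n(k)\ge C^{-n}$, whereas the length $|G_n|$ grows faster than any exponential. So \eqref{phiZ} gives
\[
\int_{G_n}\phi_{k^2}^2\,dx\ge\frac{R_n(k)^2}{2k^2}\Big(|G_n|-\frac1k\Big)\to\infty.
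\]
Thus $\phi_{k^2}\notin L^2(\bbR_+)$, so $k^2$ is not an eigenvalue and Proposition~\ref{SL}(ii) applies.
\end{proof}

\subsection{Estimates for Pr\"ufer variables}
We first show that $Z_{n-1}$ varies slowly in $k$ compared with $e^{-2ikx_n}$. For $n>n_0$, set
\[
\eps_n:=\frac1{x_n}\Big(1+\max_J\Big|\frac{\partial_kZ_{n-1}}{Z_{n-1}}\Big|\Big).
\]

\begin{lemma}\label{slow}
The sequence $\eps_n$ is bounded, and for each $\eta\in(0,1)$ there is $C_\eta$ such that
\begin{equation}\label{sumeps}
\sum_{n_0<n\le N}\eps_n^2\le C_\eta+\eta\sum_{n\le N}d_n^2\qquad\text{for all }N.
\end{equation}
\end{lemma}

\begin{proof}
Take the logarithmic derivative of \eqref{step}. By \eqref{ab}, \eqref{ratio}, and $|\partial_k\zeta_n|\le2x_n(1+\eps_n)$,
\[
x_{n+1}\eps_{n+1}\le x_n\eps_n+C|d_n|x_n(1+\eps_n)\le Cx_n(\eps_n+|d_n|).
\]
Since $x_n/x_{n+1}\to0$, it follows that $\eps_{n+1}^2\le\frac12\eps_n^2+\frac\eta2d_n^2$ for all large $n$. This implies boundedness. Summing over $n$ and absorbing $\frac12\sum\eps_n^2$ into the left side gives \eqref{sumeps}.
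\end{proof}

\begin{proposition}\label{moments}
(i) If $\sum d_n^2<\infty$, then $\sup_n\int_JR_n^p\,dk<\infty$ for every $p\in\bbR$.

(ii) If $\sum d_n^2=\infty$ and $\widehat W(2k)\ne0$ for all $k\in J$, then $\int_JR_n^{-1}\,dk\to0$.
\end{proposition}

\begin{proof}
Fix $p$ and write $M_n=\int_JR_n^p\,dk$, $z_n=\ol{a_n}b_n\zeta_n$. Then
\[
|a_n+b_n\zeta_n|^2=1+2|b_n|^2+2\Re z_n,\qquad 2(\Re z_n)^2=|b_n|^2+\Re(z_n^2)+\cO(d_n^4).
\]
In view of \eqref{ab} and \eqref{ratio}, Taylor's formula for $(1+t)^{p/2}$ yields
\begin{equation}\label{taylor}
\frac{R_n^p}{R_{n-1}^p}=1+\frac{p(p+2)}4|b_n|^2+\Re\Big(pz_n+\frac{p(p-2)}4z_n^2\Big)+\cO(|d_n|^3).
\end{equation}
For $j=1,2$ we have $R_{n-1}^pz_n^j=Fe^{-2ijkx_n}$, where $F=R_{n-1}^p\big(\ol{a_n}b_n\ol{Z_{n-1}}/Z_{n-1}\big)^j$. By \eqref{ab} and the definition of $\eps_n$,
\[
|F|+|\partial_kF|\le C|d_n|x_n\eps_nR_{n-1}^p.
\]
Integrate by parts once, and bound the boundary terms by $\max_J|F|\le\int_J(|F|/|J|+|\partial_kF|)\,dk$. This gives
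\[
\Big|\int_JFe^{-2ijkx_n}\,dk\Big|\le\frac C{x_n}\int_J\big(|F|+|\partial_kF|\big)\,dk\le C|d_n|\eps_nM_{n-1}.
\]
Multiplying \eqref{taylor} by $R_{n-1}^p$ and integrating, we arrive at the precise form of \eqref{idea}:
\begin{equation}\label{recursion}
M_n=\int_J\Big(1+\frac{p(p+2)}4|b_n|^2\Big)R_{n-1}^p\,dk+\cO\big(|d_n|^3+|d_n|\eps_n\big)M_{n-1}.
\end{equation}

(i) By \eqref{recursion}, $M_n\le\exp(Cd_n^2+C\eps_n^2)M_{n-1}$, and $\sum\eps_n^2<\infty$ by \eqref{sumeps}.

(ii) Take $p=-1$. Since $\widehat W_n(2k)\to\widehat W(2k)$ uniformly on $J$ and $d_n\to0$, \eqref{ab} provides $c>0$ with $\frac14|b_n|^2\ge2cd_n^2$ on $J$ for large $n$. Hence, for large $n$,
\[
\frac{M_n}{M_{n-1}}\le1-2cd_n^2+C|d_n|^3+C|d_n|\eps_n\le\exp\big(-cd_n^2+C_1\eps_n^2\big),
\]
with $C_1=C^2/(2c)$. Use \eqref{sumeps} with $\eta$ so small that $C_1\eta\le c/2$. It follows that
\[
M_N\le C\exp\Big(-\frac c2\sum_{n\le N}d_n^2\Big)\to0.\qedhere
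\]
\end{proof}

\subsection{The spectral measure of short intervals}
Pass to the variable $k$ by setting
\[
\nu(B):=\mu^\alpha\big(\{k^2:k\in B,\ k>0\}\big),\qquad D_r(k):=\frac{\nu([k-r,k+r])}{2r}.
\]
Since $k\mapsto k^2$ is a diffeomorphism of $(0,\infty)$, the assertions about $\mu^\alpha$ in Theorem~\ref{main} are equivalent to the same assertions about $\nu$. Let $w$ be the density of the absolutely continuous part of $\nu$. By Lebesgue's differentiation theorem,
\begin{equation}\label{lebesgue}
\lim_{r\downarrow0}D_r(k)=w(k)\qquad\text{for Lebesgue-a.e.\ }k.
\end{equation}

\begin{proposition}\label{packet}
There are constants $A,c,C>0$ such that, for all large $n$ and all $\kappa\in J$,
\begin{equation}\label{twosided}
c\,D_{1/x_{n+1}}(\kappa)\le R_n(\kappa)^{-2}\le C\,D_{A/x_{n+1}}(\kappa).
\end{equation}
\end{proposition}

\begin{proof}
Write $l=x_{n+1}$. All estimates below hold for large $n$, uniformly in $\kappa\in J$. Lemma~\ref{slow}, applied to a compact interval containing $J$ in its interior, gives $|\partial_k\log R_n|\le Cl$ there. Thus, for any fixed $A$,
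\begin{equation}\label{flat}
e^{-CA}\le R_n(k)/R_n(\kappa)\le e^{CA}\qquad\text{if }|k-\kappa|\le A/l.
\end{equation}
Fix $h\in C_c^\infty((0,1))$ with $h\ge0$ and $\int h=1$, and consider the wave packet
\[
f(x)=l^{-1}h(x/l)e^{-i\kappa x},\qquad\|f\|^2=\|h\|^2/l.
\]
It is supported in the gap $G_n$, because $x_n/l\to0$. So \eqref{phiZ} gives
\begin{equation}\label{Ff}
(\cF f)(k^2)=\frac{Z_n(k)\,\widehat h(l(\kappa-k))-\ol{Z_n(k)}\,\widehat h(l(\kappa+k))}{2ik}.
\end{equation}

If $|k-\kappa|\le1/l$, then $|\widehat h(l(\kappa-k))|\ge\cos1>\frac12$, while $|\widehat h(l(\kappa+k))|\le\frac14$ because $\widehat h$ vanishes at infinity. For such $k$ we therefore have $|(\cF f)(k^2)|\ge R_n(k)/(8k)$. By \eqref{flat} and Parseval's identity,
\[
cR_n(\kappa)^2\,\nu([\kappa-1/l,\kappa+1/l])\le\int|\cF f|^2\,d\mu^\alpha=\|h\|^2/l.
\]
This is the first inequality in \eqref{twosided}.

Since $\sigma=\tau=0$ on $G_n$, we have $f\in\dom(H^\alpha)$ and
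\[
\|(H^\alpha-\kappa^2)f\|=\|f''+\kappa^2f\|\le K\|f\|/l,
\]
with $K$ depending only on $h$ and $J$. By Chebyshev's inequality, the set $|E-\kappa^2|\le2K/l$ carries at least three quarters of the mass of $|\cF f|^2d\mu^\alpha$. Every $E$ in this set is of the form $k^2$ with $k>0$ and $|k-\kappa|\le A/l$, where $A:=2K/\min J$. Also $|(\cF f)(k^2)|\le R_n(k)/k$, by \eqref{Ff} and $|\widehat h|\le1$. Using \eqref{flat} again, we get
\[
\tfrac34\|h\|^2/l\le CR_n(\kappa)^2\,\nu([\kappa-A/l,\kappa+A/l]),
\]
which is the second inequality.
\end{proof}

\begin{corollary}\label{essential}
$\spec_\ess(H^\alpha)=[0,\infty)$.
\end{corollary}

\begin{proof}
The second inequality in \eqref{twosided} shows that every $\kappa>0$ lies in $\supp\nu$. So $[0,\infty)$ is contained in the spectrum, and hence in the essential spectrum. Lemma~\ref{negative} gives the opposite inclusion.
\end{proof}

\subsection{Purely absolutely continuous spectrum}

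\begin{proof}[Proof of Theorem~\ref{main}(a)]
Let $g$ be continuous and supported in the interior of $J$. By Fubini's theorem and uniform continuity, $\int gD_r\,dk\to\int g\,d\nu$ as $r\downarrow0$. Hence \eqref{twosided} and Proposition~\ref{moments}(i) with $p=-4$ give
\[
\Big|\int g\,d\nu\Big|\le C\sup_n\int_J|g|R_n^{-2}\,dk\le C\|g\|_{L^2(J)}.
\]
So $\nu$ is absolutely continuous, with a square integrable density, on the interior of $J$. Next, by \eqref{lebesgue}, Fatou's lemma, \eqref{twosided}, and Proposition~\ref{moments}(i) with $p=2$,
\[
\int_J\frac{dk}{w}\le\liminf_{n\to\infty}\int_J\frac{dk}{D_{A/x_{n+1}}}\le C\sup_n\int_JR_n^2\,dk<\infty.
\]
Thus $w>0$ a.e.\ on $J$. As $J$ is arbitrary, $\nu$ and Lebesgue measure are mutually absolutely continuous on $(0,\infty)$. The remaining assertions follow, since $\mu^\alpha$ is pure point on $(-\infty,0]$ by Corollary~\ref{essential}.
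\end{proof}

\subsection{Purely singular continuous spectrum}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Suppose that $\widehat W(2k)\ne0$ on $J$. By \eqref{lebesgue}, Fatou's lemma, \eqref{twosided}, and Proposition~\ref{moments}(ii),
\[
\int_J\sqrt w\,dk\le\liminf_{n\to\infty}\int_J\sqrt{D_{1/x_{n+1}}}\,dk\le C\lim_{n\to\infty}\int_JR_n^{-1}\,dk=0.
\]
The zeros of $\widehat W$ are isolated, so countably many such intervals cover $(0,\infty)$ up to a countable set. Hence $w=0$ a.e., that is, $\nu$ is singular. By Corollary~\ref{noeig} it has no atoms.
\end{proof}

\end{document}
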